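\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{The range of validity of Imai's formula for the ramification breaks of unitriangular extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai expressed the largest upper ramification break of a $UT_n(\F)$-extension of a local field of characteristic $p$ in terms of a reduced defining matrix, for $n\le p+2$, and raised the problem of larger $n$. We prove the formula for $n\le p+3$, together with a version for every subgroup of $UT_n(\F)$. We show that it fails for every $n\ge p+5$ if $p\ge7$, and for every $n\ge16$ if $p\le5$. For arbitrary $n$ we prove that it holds whenever either the true or the predicted break exceeds $\mu/p$, where $\mu$ is read off from the pole orders of the defining matrix. Both kinds of failure, a prediction too small and a prediction too large, occur exactly at this threshold.
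\end{abstract}

\section{Introduction}

Let $K=k((t^{-1}))$, where $k$ is algebraically closed of characteristic $p>0$. The break of an Artin--Schreier extension of $K$ is the pole order of a reduced defining element, and reduced Witt vectors play the same role for cyclic $p$-extensions \cite{KS}. Explicit formulas are also known for certain non-abelian groups \cite{El, Im1}.

An extension with group $UT_n(\F)$ is generated by the entries of a solution $\Theta=(\theta_{i,j})$ of $X^{(p)}A=X$. One can take $A\in UT_n(K)$ to be \emph{reduced}, meaning that only monomials $t^a$ with $a>0$ and $p\nmid a$ occur above its diagonal. Let $r_{i,j}$ be the largest upper break of $K(\theta_{l,m}\ (i\le l<m\le j))/K$. For a large power $q$ of $p$ and a positive integer $R$ prime to $p$, Imai \cite{Im2} constructs from $A$ a matrix $S_R=(s_{R,i,j})$ over an extension $K_R/K$ of degree $q$. The main result \cite[Theorem 6.3]{Im2} is that
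\begin{equation}\label{main}
v_{K_R}(s_{R,i,j})=-qr_{i,j}+R
\end{equation}
if $j-i\le p+1$ and $R$ exceeds a certain number $R_{i,j}>q\max(r_{i,j-1},r_{i+1,j})$. The introduction of \cite{Im2} proposes extending this to all $j-i$ and to other groups.

In this paper we determine how far \eqref{main} extends, up to one value of $j-i$ when $p\ge7$. The break predicted by \eqref{main} for large $R$ is the pole order $\delta_{i,j}$ of the $(i,j)$-th entry of
\begin{equation}\label{gamma}
Q^{-1}A^{-1}\,t\frac{dA}{dt}\,Q,\qquad Q=A^{(1/p)}A^{(1/p^2)}\cdots A^{(p/q)}.
\end{equation}
Let $\mu_{i,j}$ be the largest sum of pole orders of entries of $A$ along a chain $i=i_0<\dots<i_s=j$. We prove the following.
\begin{enumerate}[label=(\Alph*)]
\item For all $n$ and all $i<j$,
\[
\max(r_{i,j},\,\mu_{i,j}/p)=\max(\delta_{i,j},\,\mu_{i,j}/p),
\]
and \eqref{main} holds for large $R$ if this number exceeds $\mu_{i,j}/p$ (Theorem \ref{thmA}).
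\item If $j-i\le p+2$, then \eqref{main} holds for all $R>q\max(r_{i,j-1},r_{i+1,j})$. In the same range there is a formula with no hypothesis on the Galois group (Theorem \ref{thmB}).
\item If $p\ge7$ and $n\ge p+5$, there is a $UT_n(\F)$-extension with $\delta_{1,n}<r_{1,n}=\mu_{1,n}/p$ (Theorem \ref{thmC}). For every $p$ and all large $n$, there is one with $r_{1,n}<\delta_{1,n}=\mu_{1,n}/p$, and the ratio $\delta_{1,n}/r_{1,n}$ can grow linearly with $n$ (Theorem \ref{thmD}).
\end{enumerate}

The rest of the paper has five sections.

Section \ref{s2} sets up estimates for the pole orders of triangular matrices.

Section \ref{s3} compares the largest break with the Taylor coefficients of $A$, for any $n$ and any Galois group.

Section \ref{s4} expands $S_R$ in terms of these coefficients and proves (A).

Section \ref{s5} proves (B) by bounding $\mu_{i,j}$ in terms of the breaks.

Section \ref{s6} constructs the extensions in (C).

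We have not been able to decide whether \eqref{main} always holds for $j-i=p+3$. For $p\ge7$ this is the only value left open. For $p=2,3$ the open range is $p+3\le j-i\le12$, and for $p=5$ it is $8\le j-i\le14$.

The numbers $\mu_{i,j}$ and the use of maximal chains come from \cite{Im2}. A precursor of (A) is \cite[Proposition 5.12]{Im2}, which assumes an inequality for every subinterval of $[i,j]$. The auxiliary field $K_R$ goes back to Abrashkin \cite{Ab1}. In \cite{Ab2} he recovers the ramification filtration from a differential form analogous to \eqref{gamma}, with an exponential normalization, under a Lie condition that holds for mod $p$ representations of dimension at most $p$. The argument with discs in Section \ref{s3} is a form of the geometric description of ramification in \cite[Appendice]{De} and \cite{AS}. The additional tool behind both (B) and Theorem \ref{thmC} is the matrix $A^{-1}\omega^{(p)}A$, where $\omega=A^{-1}t\,dA/dt$.

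\section{Degrees of Upper Triangular Matrices}\label{s2}

Write $\deg=-v_K$ on an algebraic closure $\overline K$, so that $\deg t=1$. The derivation $\partial=t\,d/dt$ extends to the separable closure. On $K$ it satisfies $\partial^p=\partial$ and does not raise degrees.

Matrices are upper triangular of size $n\ge2$, and $X^{(p^s)}$ denotes the entrywise $p^s$-th power, for $s\in\mathbb Z$. We call $(1,n)$ the \emph{corner}, and the other pairs $(i,j)$ with $i<j$ \emph{proper}. Let $\deg X$ be the largest degree of an entry of $X$, and $\deg'X$ the largest degree of a proper entry. The submatrix with rows and columns $i,\dots,j$ is written $X[i,j]$.

For $A=(a_{i,j})\in UT_n(K)$, let $\Theta$ be a unitriangular solution of $\Theta^{(p)}A=\Theta$, and let $L$ be the field generated over $K$ by its entries. The solution is unique up to left multiplication by $UT_n(\F)$, and $\sigma\mapsto\Theta\,\sigma(\Theta)^{-1}$ embeds $\Gal(L/K)$ in $UT_n(\F)$. We call $A$ \emph{full} if this embedding is onto. By the Burnside basis theorem, this means that the $a_{i,i+1}$ are $\F$-linearly independent modulo $\{x^p-x\mid x\in K\}$. Put
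\begin{equation}
\omega=A^{-1}\partial A,\qquad \Omega=(\partial\Theta)\Theta^{-1}=\Theta\omega\Theta^{-1}.
\end{equation}
The numbers $\deg\Omega$ and $\deg'\Omega$ do not depend on the choice of $\Theta$. Since $\Theta^{(p)}=\Theta A^{-1}$, every $X$ satisfies
\begin{equation}\label{frob}
(\Theta X\Theta^{-1})^{(p)}=\Theta\,(A^{-1}X^{(p)}A)\,\Theta^{-1}.
\end{equation}

\begin{definition}
A \emph{bound} is a family $\beta_{i,j}\in\mathbb Q_{>0}\cup\{-\infty\}$ $(i<j)$ with $\beta_{i,j}\ge\beta_{i,l}+\beta_{l,j}$; we put $\beta_{i,i}=0$. A matrix $X$ is \emph{bounded by} $\beta$ if $\deg x_{i,j}\le\beta_{i,j}$ for all $i\le j$.
\end{definition}

The matrices bounded by $\beta$ form a ring, which contains the inverses of its unitriangular elements. A reduced matrix $A$ is bounded by the bound
\[
\mu_{i,j}=\max_{i=i_0<\dots<i_s=j}\ \sum_{u=1}^{s}\deg a_{i_{u-1},i_u}.
\]
We put $\mu(A)=\max_{i\le j}\mu_{i,j}\ge0$. If $A$ is also full, then $0<\mu_{i,j}<\mu_{1,n}=\mu(A)$ for proper $(i,j)$.

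\begin{lemma}\label{bounds}
Let $A\in UT_n(K)$ be bounded by $\beta$.
\begin{enumerate}
\item Some solution $\Theta$ is bounded by $\beta/p$. If all $\beta_{i,j}$ are finite, every solution is.
\item There is $B\in UT_n(K)$ bounded by $\beta/p$ such that $(B^{(p)})^{-1}AB$ is reduced.
\item If $X$ is bounded by $\beta$ and $Q$ is unitriangular and bounded by $\beta/p$, then $\deg(QXQ^{-1}-X)_{i,j}<\beta_{i,j}$ whenever $\beta_{i,j}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use $\theta_{i,j}-\theta_{i,j}^p=a_{i,j}+\sum_{i<l<j}\theta_{i,l}^pa_{l,j}$ and induction on $j-i$, taking $\theta_{i,j}=0$ when $\beta_{i,j}=-\infty$.

(ii) We solve $B^{(p)}A'=AB$ by induction on $j-i$. Its $(i,j)$-th entry reads $b_{i,j}^p-b_{i,j}+a'_{i,j}=c$, where $c$ is already known and $\deg c\le\beta_{i,j}$. If $c=0$, take both unknowns to be $0$. Otherwise, the part of $c$ of degree $\le0$ has the form $x^p-x$ with $\deg x\le0$, and each monomial $y^p$ of positive degree can be rewritten as $(y^p-y)+y$. Repeating this gives a solution with $a'_{i,j}$ reduced and $\deg b_{i,j}\le\beta_{i,j}/p$.

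(iii) Each term has degree at most $\beta_{l,m}+(\beta_{i,l}+\beta_{m,j})/p$ for some $i\le l\le m\le j$ with $(l,m)\ne(i,j)$.
\end{proof}

For reduced $A$, we always choose $\Theta$ bounded by $(\mu_{i,j}/p)$.

Given integers $w_1,\dots,w_n$, called \emph{weights}, put $w_{i,j}=w_j-w_i$ and
\[
\deg_\tau X=\max_{i\le j}\,(\deg x_{i,j}-\tau w_{i,j}).
\]
Then $\deg_\tau(XY)\le\deg_\tau X+\deg_\tau Y$ and $\deg_1X^{(p)}=p\deg_{1/p}X$. If $\Theta$ is bounded by $\beta/p$ for a bound with $\beta_{i,j}\le w_{i,j}$, then $\deg_1(\Theta^{\pm1}-I)<0$. Hence
\begin{equation}\label{lead}
\deg_1(\Theta X\Theta^{-1}-X)<\deg_1X\qquad(X\ne0).
\end{equation}

\section{On the Largest Ramification Number}\label{s3}

Let $L/K$ be a Galois extension of $p$-power degree $e$, with uniformizer $\pi$ and largest upper break $r$. We put $r=0$ if $L=K$. For $\sigma\in\Gal(L/K)$, let $y_\sigma=\sigma(\pi)/\pi-1$ and $i(\sigma)=v_L(y_\sigma)\ge1$. By \cite[IV, \S3]{Se}, the Herbrand function and, for $L\ne K$, the break are given by
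\begin{equation}\label{herbrand}
\phi(u)=\frac1e\sum_\sigma\min(u,i(\sigma))\quad(u\ge0),\qquad r=\phi\Big(\max_{\sigma\ne1}i(\sigma)\Big).
\end{equation}

Substituting $\pi(1+y)$ for $\pi$ defines a ring homomorphism $x\mapsto x^\sharp$ from $L=k((\pi))$ to $\mathcal O_L[[y]][1/\pi]$, with $x^\sharp(y_\sigma)=\sigma(x)$. The series $\zeta=t^\sharp/t-1$ is congruent to $(1+y)^{-e}-1$ modulo $\pi$, and it vanishes at the $e$ points $y_\sigma$. By Weierstrass preparation,
\begin{equation}\label{zeta}
\zeta=(\text{a unit of }\mathcal O_L[[y]])\cdot\prod_\sigma(y-y_\sigma).
\end{equation}

\begin{lemma}\label{der}
We have $\deg\partial x\le\deg x+r$ for all $x\in L$.
\end{lemma}
\begin{proof}
The coefficient of $y$ in $\zeta$ is $\pi/\partial\pi$. So $\deg(\partial\pi/\pi)=\frac1e\sum_{\sigma\ne1}i(\sigma)\le r$. Now use $\partial x=(\pi\,dx/d\pi)(\partial\pi/\pi)$.
\end{proof}

Now let $L$ be defined by $A=\sum_aA_at^a\in UT_n(K)$, with $A_a\in M_n(k)$. Let $r_{i,j}$ be the largest upper break attached to $A[i,j]$, with $r_{i,i}=0$. Then $r'=\max(r_{1,n-1},r_{2,n})$ is the largest upper break of the field $L'$ generated by the proper entries of $\Theta$.

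\begin{definition}
Put $A^{\langle m\rangle}=\sum_a\binom amA_at^a$, so that $A(t(1+z))=\sum_{m\ge0}A^{\langle m\rangle}z^m$, and
\[
C_m=\Theta^{(p)}A^{\langle m\rangle}\Theta^{-1}=\Theta A^{-1}A^{\langle m\rangle}\Theta^{-1},\qquad
\rho=\rho(A)=\max\Big(0,\ \sup_{m\ge1}\frac{\deg C_m}m\Big).
\]
\end{definition}

Thus $C_0=I$ and $C_1=\Omega$. The degrees of the $C_m$ are bounded above, so the supremum is attained when $\rho>0$.

\begin{proposition}\label{disc}
We have $r\le\rho$. If $r<\rho$, then $\deg C_m=m\rho$ for at least two values of $m\ge1$, one of which is divisible by $p$.
\end{proposition}
\begin{proof}
The matrix $V=\Theta^\sharp\Theta^{-1}$ satisfies
\begin{equation}\label{V}
V=V^{(p)}C,\qquad V(0)=I,\qquad\text{where } C=\sum_{m\ge0}C_m\zeta^m.
\end{equation}
Take a positive rational number $\rho_1\ge\rho$ and write $\rho_1=\phi(u)$. Choose $c,c'\in\overline K$ with $v_L(c)=u$ and $v_K(c')=\rho_1$. Substitute $y=cY$ and work in the Tate algebra in $Y$ over $L(c,c')$. By \eqref{herbrand} and \eqref{zeta}, $\zeta/c'$ has Gauss norm $1$. So the entries of $C$ are integral. By \eqref{V} and induction on $j-i$, each $v_{i,j}-v_{i,j}^p$ is integral, and hence so is $v_{i,j}$.

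If $i(\sigma)>u$, then $y_\sigma/c$ has positive valuation. So $\sigma(\Theta)\Theta^{-1}=V(y_\sigma)$ is congruent to $I$ modulo the maximal ideal. It lies in $UT_n(\F)$, so $\sigma=1$. Thus $r\le\rho_1$, and therefore $r\le\rho$.

Suppose $r<\rho$, and take $\rho_1=\rho$. Then $u>i(\sigma)$ for all $\sigma\ne1$, so the reduction of $\zeta/c'$ is a nonzero multiple of $Y$. Hence $Y^m$ occurs in the reduction $\overline C\in UT_n(k[Y])$ exactly when $\deg C_m=m\rho$. In particular $\overline C\ne I$. Choose $i<j$ with $\overline c_{i,j}\ne0$ and $j-i$ minimal. Then \eqref{V} gives $\overline c_{i,j}=g-g^p$, where $g=\overline v_{i,j}\in Yk[Y]$ is nonzero. The lowest term of $g$ and the highest term of $g^p$ both survive in $g-g^p$.
\end{proof}

\begin{lemma}\label{low}
For $1\le m<p$ we have $\deg C_m\le\deg\Omega+(m-1)\max(r',\deg'\Omega)$.
\end{lemma}
\begin{proof}
From $(m+1)A^{\langle m+1\rangle}=(\partial-m)A^{\langle m\rangle}$ we get
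\[
(m+1)C_{m+1}=\partial C_m+C_m\Omega-mC_m.
\]
For $m\ge1$ the matrix $A^{\langle m\rangle}$ has zero diagonal. So $C_m$ has entries in $L'$, and $C_m\Omega$ does not involve the corner of $\Omega$. Apply Lemma \ref{der} to $L'$ and use induction.
\end{proof}

\begin{proposition}\label{compare}
Let $A$ be reduced and put $\mu=\mu(A)$.
\begin{enumerate}
\item We have $\max(r,\mu/p)=\max(\deg\Omega,\mu/p)=\max(\rho,\mu/p)$.
\item If $\deg\Omega<\mu/p$ and $\deg C_p=\mu$, then $r=\mu/p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\deg C_m\le\mu$ for all $m$, and $r,\deg\Omega\le\rho$. So (i) is clear if $\rho\le\mu/p$. If $\rho>\mu/p$, then $\deg C_m=m\rho$ holds for some $m\ge1$, and only for $m<p$. Proposition \ref{disc} gives $r=\rho$. Lemma \ref{low} gives $m\rho\le\deg\Omega+(m-1)\rho$, so $\deg\Omega=\rho$.

In (ii) we have $\rho=\mu/p$ by (i). Then $\deg C_m<m\rho$ for $1\le m<p$ by Lemma \ref{low}, and for $m>p$ because $\deg C_m\le\mu$. So $r=\rho$ by Proposition \ref{disc}.
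\end{proof}

\section{Calculation of the Valuations of the Entries of $S_R$}\label{s4}

In this section $A$ is reduced and full, and $\mu=\mu_{1,n}$. Fix
\begin{equation}\label{q}
q=p^N>p^{n(n-1)/2}\mu.
\end{equation}
The choice of $N$ in \cite[Section 4]{Im2} satisfies this condition.

We recall the definitions from \cite{Im2}. For a positive integer $R$ prime to $p$, the field $K_R=k((t_R^{-1}))$ is the extension of $K$ of degree $q$ in which
\[
t=t_R^q(1+z),\qquad 1+z=(1+t_R^{-R})^{1/R}.
\]
Thus $v_{K_R}=-q\deg$ and $\deg z=-R/q$. Let $\iota_R:K\to K_R$ be the isomorphism with $t\mapsto t_R$ and $u\mapsto u^{1/q}$ for $u\in k$. Put $A_R=\iota_R(A)$ and
\[
W_{R,s}=A_R^{(p^{s-1})}\cdots A_R^{(p)}A_R,\qquad
S_R=\big(W_{R,N}^{(p)}\big)^{-1}\big(A-A_R^{(q)}\big)W_{R,N-1}^{(p)}.
\]

The $k$-linear embedding $\jmath(x)=\iota_R(x)^q$ of $K$ in $\overline K$ preserves degrees. Extend it to $\overline K$; the extension preserves degrees because $K$ is complete. Put $\Xi=\Theta^{(p/q)}$. Since $A=(\Theta^{(p)})^{-1}\Theta$, the products defining $Q$ and $W_{R,s}$ telescope, and
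\[
Q=\Theta^{-1}\Xi,\qquad W_{R,N-1}^{(p)}=\jmath(Q),\qquad W_{R,N}^{(p)}=\jmath(AQ).
\]
Moreover $A=\sum_{m\ge0}\jmath(A^{\langle m\rangle})z^m$. Therefore
\begin{equation}\label{expand}
S_R=\sum_{m\ge1}\jmath(\Gamma_m)z^m,\qquad \Gamma_m=\Xi^{-1}C_m\Xi,\qquad\deg\Gamma_m\le\mu.
\end{equation}
The matrix $\Gamma_1=Q^{-1}\omega Q$ is \eqref{gamma}, so $\delta_{i,j}=\deg(\Gamma_1)_{i,j}$. The first-order part $s^{[1]}_{R,i,j}$ of \cite[Definition 5.4]{Im2} equals $R^{-1}t_R^{-R}\jmath(\Gamma_1)_{i,j}$, and has valuation $-q\delta_{i,j}+R$.

Put $\hat r_{i,j}=\max(r_{i,j},\mu_{i,j}/p)$ and $\hat r'_{i,j}=\max(\hat r_{i,j-1},\hat r_{i+1,j})$.

\begin{lemma}\label{trunc}
We have $\hat r'_{1,n}<\hat r_{1,n}$, and for all $m\ge1$,
\[
\deg(\Gamma_m-C_m)_{1,n}<\hat r_{1,n}+(m-1)\hat r'_{1,n}.
\]
\end{lemma}
\begin{proof}
Let $(i,j)$ be proper. Then $r_{i,j}<r_{1,n}$ by \cite[Corollary 4.4]{Im2}; the reason is that the last nontrivial ramification group is central. Both numbers lie in $p^{-n(n-1)/2}\mathbb Z$ by \eqref{herbrand}, so $r_{i,j}+\mu/q<r_{1,n}$. As $\mu_{i,j}<\mu$ and $q>p$, it follows that
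\[
\hat r_{i,j}+(\mu-\mu_{i,j})/q<\hat r_{1,n}.
\]
The entry $(\Gamma_m-C_m)_{1,n}$ is the sum of $(\Xi^{-1})_{1,i}(C_m)_{i,j}\Xi_{j,n}$ over the proper pairs. The two outer factors have total degree at most $(\mu-\mu_{i,j})/q$. The middle factor has degree at most $m\hat r_{i,j}$, by Proposition \ref{compare}(i) for $A[i,j]$.
\end{proof}

\begin{theorem}\label{thmA}
Let $A$ be reduced and full, of any size $n$, and let $1\le i<j\le n$.
\begin{enumerate}
\item We have $\max(r_{i,j},\mu_{i,j}/p)=\max(\delta_{i,j},\mu_{i,j}/p)$.
\item If $r_{i,j}$ or $\delta_{i,j}$ exceeds $\mu_{i,j}/p$, then $v_{K_R}(s_{R,i,j})=v_{K_R}(s^{[1]}_{R,i,j})=-qr_{i,j}+R$ for every $R$ prime to $p$ with
\[
R>q\max\Big(\hat r'_{i,j},\ \frac{\mu_{i,j}-r_{i,j}}{p-1}\Big).
\]
\item For $R>q\mu_{i,j}$, the formula \eqref{main} holds if and only if $\delta_{i,j}=r_{i,j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
All the constructions commute with passage to $A[i,j]$, so we may assume $(i,j)=(1,n)$. We drop these subscripts.

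(i) If $r\le\mu/p$, then $\deg\Omega\le\mu/p$ by Proposition \ref{compare}, and $\delta\le\mu/p$ by Lemma \ref{trunc}. If $r>\mu/p$, then Proposition \ref{compare} for $A$ and its submatrices gives $\deg\Omega=r>\hat r'\ge\deg'\Omega$. So $\deg\Omega_{1,n}=r$, and $\delta=r$ by Lemma \ref{trunc}.

(ii) By (i), $r=\delta>\mu/p$. In the corner of \eqref{expand}, the term with $m=1$ has degree $r-R/q$. For $1<m<p$, the $m$-th term has degree at most $r+(m-1)\hat r'-mR/q$, by Lemmas \ref{low} and \ref{trunc}. For $m\ge p$, it has degree at most $\mu-pR/q$. Both bounds are less than $r-R/q$.

(iii) The terms with $m\ge2$ have degree at most $\mu-2R/q<-R/q$, and $r>0$.
\end{proof}

The next statement removes the restriction on $j-i$ from \cite[Corollary 6.4]{Im2}.

\begin{corollary}
For all $i<j$ we have $r_{i,j}\le\mu_{i,j}$, with equality if and only if $\deg\omega_{i,j}=\mu_{i,j}$.
\end{corollary}
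\begin{proof}
Combine Theorem \ref{thmA}(i) with Lemma \ref{bounds}(iii), applied to $\Gamma_1=Q^{-1}\omega Q$.
\end{proof}

\section{Case $j-i\le p+2$}\label{s5}

In this section $A$ is reduced but not necessarily full.

\begin{definition}
A pair $i<j$ is an \emph{edge} if $\deg\omega_{i,j}=\mu_{i,j}>-\infty$. A \emph{tight path} of length $s$ from $i$ to $j$ is a chain of edges $i=i_0<\dots<i_s=j$ with $\sum_u\mu_{i_{u-1},i_u}=\mu_{i,j}$. Its \emph{coefficient} is the product of the leading coefficients of the $\omega_{i_{u-1},i_u}$.
\end{definition}

By Lemma \ref{bounds}(iii),
\begin{equation}\label{edge}
\deg\Omega_{i,j}=\mu_{i,j}\quad\text{for every edge }(i,j).
\end{equation}

\begin{lemma}\label{paths}
If $i<j$ and $\mu_{i,j}>-\infty$, there is a tight path from $i$ to $j$. If the shortest such paths have length $s\ge p$, then their coefficients add up to $0$. In particular, there are then at least two of them.
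\end{lemma}
\begin{proof}
As in \cite[Lemma 5.8]{Im2}, take a longest chain attaining the maximum that defines $\mu_{i,j}$. Each of its steps $(l,m)$ satisfies $\deg a_{l,m}=\mu_{l,m}>\mu_{l,u}+\mu_{u,m}$ for $l<u<m$. So $\deg\omega_{l,m}=\deg\partial a_{l,m}=\mu_{l,m}$, and the chain is a tight path.

Put $\omega_u=A^{-1}\partial^uA$. Then $\omega_{u+1}=\omega\omega_u+\partial\omega_u$. So $\omega_u$ is $\omega^u$ plus a sum of products of fewer than $u$ matrices of the form $\partial^l\omega$. In the $(i,j)$-th entry of such a product, only tight paths contribute to the coefficient of $t^{\mu_{i,j}}$. For $\omega_s$ this coefficient is therefore the sum in question, and for $\omega_{s-p+1}$ it is $0$. But $\omega_s=\omega_{s-p+1}$, since $\partial^p=\partial$.
\end{proof}

Put $v=\max(0,\deg\Omega)$ and $v'=\max(0,\deg'\Omega)$. Conjugation by $UT_n(\F)$ preserves reducedness and the numbers $r,r',v,v'$.

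\begin{proposition}\label{key}
Let $n\le p+3$. Then $\mu_{i,j}\le pv'$ for all proper $(i,j)$. If $A$ is full, or if $\mu_{1,n}$ is minimal among the $UT_n(\F)$-conjugates of $A$, then
\begin{equation}\label{keyineq}
\mu_{1,n}\le v+(p-1)v'.
\end{equation}
\end{proposition}
\begin{proof}
There is only one chain of length $j-i$ from $i$ to $j$. So by Lemma \ref{paths}, a shortest tight path has length at most $\max(p,j-i-1)$. With \eqref{edge}, this proves the first assertion. It also proves \eqref{keyineq}, unless $n=p+3$ and the shortest tight paths from $1$ to $n$ have length $p+1$. Assume that we are in this case.

\emph{Step 1: the shortest paths.} There are at least two, and each omits exactly one index. Every index therefore lies on one of them, so the weights $w_i=\mu_{1,i}$ are finite. We have $\mu_{i,j}\le w_{i,j}$, with equality if $i$ and $j$ lie on a common tight path from $1$ to $n$. Let $\nu_{i,j}$ be the coefficient of $t^{w_{i,j}}$ in $\omega_{i,j}$. When $\mu_{i,j}=w_{i,j}$, the tight paths from $i$ to $j$ are exactly the chains along which $\nu$ does not vanish.

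Suppose two shortest paths omit $x$ and $y>x$. If $y>x+1$, the chain omitting both would be tight of length $p$. So $y=x+1$, and there are exactly two shortest paths. Lemma \ref{paths} gives
\begin{equation}\label{diamond}
\nu_{x-1,x}\,\nu_{x,y+1}+\nu_{x-1,y}\,\nu_{y,y+1}=0.
\end{equation}
Define the level of $i$ to be $i$ for $i\le x$ and $i-1$ for $i\ge y$. Call the difference of the levels of $j$ and $i$ the \emph{span} of $(i,j)$. The pairs of span $1$ are the edges of the two paths. By minimality of their length, $\nu$ vanishes on pairs of span at least $2$.

We have $x\ge3$, since otherwise the only tight path from $y$ to $n$ would have length $p$, contrary to Lemma \ref{paths}. Likewise $y\le n-2$.

Let $M$ be the largest $w_{i,j}$ over the pairs of span $1$. Then $M\le v'$ and $\mu_{1,n}\le(p+1)M$.

\emph{Step 2: the matrix $Z=A^{-1}\omega^{(p)}A$.} It satisfies
\begin{equation}\label{lax}
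\partial Z=Z\omega-\omega Z,\qquad\Omega^{(p)}=\Theta Z\Theta^{-1}.
\end{equation}
Put $s=\deg_1Z$. As $\deg_1A^{\pm1}\le0$, we have $s=\deg_1\omega^{(p)}\ge(p-1)M$. Let $\overline z_{i,j}$ be the coefficient of $t^{s+w_{i,j}}$ in $z_{i,j}$. By \eqref{lead} and \eqref{lax}, $\overline z_{i,j}\ne0$ implies $p\deg\Omega_{i,j}=s+w_{i,j}$.

Suppose $\overline z_{i,j}\ne0$ for a pair of span at least $2$. If this pair is proper, then
\[
\mu_{1,n}\le w_{i,j}+(p-1)M\le pv'.
\]
If it is the corner, then $pv\ge(p-1)M+\mu_{1,n}$, and so
\[
p\big(v+(p-1)v'\big)\ge\mu_{1,n}+(p-1)(p+1)M\ge p\mu_{1,n}.
\]
In both cases \eqref{keyineq} holds.

\emph{Step 3: the remaining case is impossible.} Suppose that $\overline z$ vanishes on all pairs of span at least $2$. Also $\overline z_{x,y}=0$, because $z_{x,y}=\omega_{x,y}^p$ and $(p-1)w_{x,y}<(p-1)w_{x-1,y}\le s$. So $\overline z$ is supported on the pairs of span $1$.

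Let $(i,l)$ and $(l,j)$ have span $1$, with $l\ne x,y$. The coefficient of $t^{s+w_{i,j}}$ in the $(i,j)$-th entry of the first equation of \eqref{lax} gives $\overline z_{i,l}\nu_{l,j}=\nu_{i,l}\overline z_{l,j}$. Since $x\ge3$ and $y\le n-2$, the ratio $\overline z/\nu$ has a single value $\kappa$ on the pairs of span $1$ before the level of $x$, and a single value $\kappa'$ on those after it. These two values are not both $0$.

Suppose $\kappa\ne0$. As $z_{x-1,x}=\omega_{x-1,x}^p$, we have $s=(p-1)w_{x-1,x}$. Since $s\ge(p-1)w_{x-1,y}$, we get $w_{x,y}\le0$, which forces $a_{x,y}=0$. Then $z_{x-1,y}=\omega_{x-1,y}^p$ as well. As $\overline z_{x-1,y}\ne0$, we obtain $w_x=w_y$ and $\nu_{x-1,x}^{p-1}=\kappa=\nu_{x-1,y}^{p-1}$. If $\kappa'\ne0$, the same argument starting from $z_{y,y+1}$ gives $a_{x,y}=0$, $w_x=w_y$ and $\nu_{x,y+1}^{p-1}=\nu_{y,y+1}^{p-1}$.

In either case $A$ is not full, and by \eqref{diamond},
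\[
\lambda=\nu_{x-1,y}/\nu_{x-1,x}=-\nu_{x,y+1}/\nu_{y,y+1}\in\F.
\]
Let $g=I-\lambda E_{x,y}$, where $E_{x,y}$ is the matrix unit. Replacing $A$ by $g^{-1}Ag$ preserves $\deg_1A\le0$ and replaces $\nu$ by $g^{-1}\nu g$. The latter vanishes on all $(i,j)$ with $i\le x<j$. If $\mu_{1,n}$ were still $w_{1,n}$, there would be no tight path from $1$ to $n$. So $\mu_{1,n}$ decreases, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thmB}
Let $A\in UT_n(K)$ be reduced.
\begin{enumerate}
\item If $n\le p+3$ and $A\ne I$, then the largest upper break of $L/K$ is $\deg\Omega$, whatever the Galois group is.
\item If $A$ is full, $q$ satisfies \eqref{q}, and $0<j-i\le p+2$, then
\[
v_{K_R}(s_{R,i,j})=v_{K_R}(s^{[1]}_{R,i,j})=-qr_{i,j}+R
\]
for every integer $R>q\max(r_{i,j-1},r_{i+1,j})$ prime to $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $A\ne I$, there is an edge, so $\deg\Omega=v$. It suffices to prove $r=v$ for all reduced $A$, and we use induction on $n$. Thus $r'=v'$, both being $0$ when $n=2$. After conjugating $A$, Proposition \ref{key} gives $\mu(A)\le v+(p-1)v'\le pv$. So $r\le v$ by Proposition \ref{compare}(i). If $v>v'$, then $v>\mu(A)/p$, and the same proposition gives $r=v$. If $v=v'$, then $r\ge r'=v$.

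(ii) We may assume $(i,j)=(1,n)$. By (i), $v=r>r'=v'$. Proposition \ref{key} gives $\hat r'_{1,n}=r'$ and $\mu_{1,n}\le r+(p-1)r'<pr$. Apply Theorem \ref{thmA}(ii).
\end{proof}

\begin{remark}
Part (i) also computes the break from $A$ alone. Indeed, $\Xi$ is bounded by $(\mu_{i,j}/q)$, so the degree of the matrix \eqref{gamma} differs from $\deg\Omega=r$ by at most $\mu(A)/q$. Since $r\in p^{-n(n-1)/2}\mathbb Z$, this determines $r$ once $q>2p^{n(n-1)/2}\mu(A)$.
\end{remark}

\section{Case $j-i\ge p+4$}\label{s6}

We construct counterexamples by reducing an explicit matrix $A_1$. Fix weights $w_1<\dots<w_n$ and put $\mu=w_{1,n}$. Let $A_1\in UT_n(K)$ satisfy $\deg_1A_1\le0$, and let $\Theta_1,\omega_1,\Omega_1$ be attached to $A_1$ as in Section \ref{s2}.

Put $\|X\|=\deg(\Theta_1X\Theta_1^{-1})$. We have $\deg_{1/p}\Theta_1^{\pm1}\le0$ by Lemma \ref{bounds}(i). So if the nonzero entries of $X$ lie in positions with $w_{i,j}\le c$, then
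\begin{equation}\label{norm}
\|X\|\le\deg_{1/p}X+\frac\mu p\le\deg_1X+\Big(1-\frac1p\Big)c+\frac\mu p.
\end{equation}
In particular, $\deg_1X<0$ implies $\|X\|<\mu$. Also, using \eqref{frob},
\begin{equation}\label{normp}
\|XY\|\le\|X\|+\|Y\|,\qquad p\|X\|=\|A_1^{-1}X^{(p)}A_1\|.
\end{equation}

For $X$ over $K$ with $\deg_1X\le0$, let $\ini(X)$ be obtained by keeping only the term in $t^{w_{i,j}}$ of each $x_{i,j}$. This operation is multiplicative.

\begin{lemma}\label{reduce}
There is $B\in UT_n(K)$ with $\deg_{1/p}B\le0$ such that $A=(B^{(p)})^{-1}A_1B$ is reduced. The matrix $A$ defines the same field as $A_1$, and
\begin{equation}\label{gauge}
\Omega=\Omega_1+\Theta_1(\partial B)B^{-1}\Theta_1^{-1}.
\end{equation}
Moreover, $\ini(B^{(p)})$ is the part of $\ini(A_1)$ lying in the positions with $p\mid w_{i,j}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{bounds}(ii) and take $\Theta=\Theta_1B$. For the last assertion, note that $\ini(B^{(p)})\ini(A)=\ini(A_1)$. Here $\ini(B^{(p)})$ is supported in the positions with $p\mid w_{i,j}$, and $\ini(A)-I$ in the other positions.
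\end{proof}

\begin{theorem}\label{thmC}
Let $p\ge7$ and $n\ge p+5$. There is a full reduced $A\in UT_n(K)$ such that
\[
\delta_{1,n}<r_{1,n}=\mu_{1,n}/p
\]
for every $q$ satisfying \eqref{q}. Consequently \eqref{main} fails for $(i,j)=(1,n)$ and all $R>q\mu_{1,n}$.
\end{theorem}
\begin{proof}
\emph{Step 1: the weights.} Put $\ell=(p+1)/2$ and $d=n-p-3\ge2$. Note that $\ell+2<p$. Divide the indices into three consecutive blocks, of sizes $\ell+1$, $d$ and $\ell+1$. Choose positive integers $a\equiv1$ and $b\equiv2\pmod p$ with
\[
a/5<b,\qquad \bar b:=b+2p(d-1)<a/3.
\]
Let the successive differences of the weights be
\[
\underbrace{a,\dots,a}_{\ell},\ b,\ \underbrace{2p,\dots,2p}_{d-1},\ b,\ \underbrace{a,\dots,a}_{\ell}.
\]
Then $\mu=(p+1)a+b+\bar b$. Put $c=w_{\ell+1,n}=\ell a+b+\bar b$. Since $p\ge7$, we have
\begin{equation}\label{numbers}
\mu>\frac{p(p-1)}{p-2}\,a>(p+1)a,\qquad c+p\bar b<pa,\qquad\mu\le2c.
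\end{equation}

Let $J$ be the permutation matrix reversing the order of the indices. Put $X^\dagger=JX^{\mathsf T}J$, and $X^\vee=(X^\dagger)^{-1}$ for unitriangular $X$. Then $\dagger$ reverses products, and it preserves $\deg_\tau$ because the weights are symmetric. The map $\vee$ is a group automorphism commuting with $X\mapsto X^{(p)}$.

\emph{Step 2: the building block.} Choose $x_j\in k$ with $x_j^{p-1}=j+2$, for $0\le j<\ell$. They are eigenvectors of Frobenius with distinct eigenvalues, hence linearly independent over $\F$.

Let $T\in k^\times t^a$. Let $\varphi$ be a row vector supported in the middle block, whose $j$-th entry there lies in $kt^{b+2p(j-1)}$. We attach to $(T,\varphi)$ the following objects. The matrix $U$ has entry $x_jT$ in position $(\ell-j,\ell+1-j)$ for $0\le j<\ell$, and zeros elsewhere. With $\e$ the $(\ell+1)$-th standard column vector, put
\[
h=T^{p-1},\qquad E=\sum_{j=0}^\ell\frac{U^j}{j!},\qquad F_s=\sum_{j=0}^\ell\frac{U^j\e}{j!\,(j+s)}\quad(s=1,2),\qquad G=E+F_2\varphi.
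\]
We have $\partial U=U$, $\partial\varphi=2\varphi$ and $\partial(h^{-1})=h^{-1}$. Therefore
\begin{equation}\label{diff}
(\partial+s)F_s=E\e,\qquad G^{-1}\partial G=U+\e\varphi.
\end{equation}
The choice of the $x_j$ gives $U^{(p)}U^j\e=(j+2)hU^{j+1}\e$. Hence $U^{(p)}U-UU^{(p)}=hU^2$, and
\begin{equation}\label{ident}
\begin{gathered}
U^{(p)}E=E(U^{(p)}+hU^2),\\
U^{(p)}F_2=hEU\e,\qquad U^{(p)}F_1=h(EU+E-I)\e.
\end{gathered}
\end{equation}

\emph{Step 3: the matrix $A_1$.} Choose $\lambda\in k$ outside the finite field generated by the $x_j$. Use the two sets of data
\begin{align*}
T_1&=t^a,&\varphi_1&=(t^b,\,-t^{b+2p},\,0,\dots,0),\\
T_2&=\lambda t^a,&\varphi_2&=\lambda\,(t^b,\,t^{b+2p},\dots,t^{\bar b}),
\end{align*}
where only the middle entries are shown. Write $U_i,h_i,E_i,F_{s,i},G_i$ for the objects attached to $(T_i,\varphi_i)$. As $\varphi_1J\varphi_2^{\mathsf T}=0$, the product of $G_1-I$ and $G_2^\dagger-I$ vanishes in either order. So $G_1$ commutes with $G_2^\vee$, and
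\begin{equation}\label{P}
P:=G_1G_2^\vee=G_1+G_2^\vee-I,\qquad P^{-1}=G_1^{-1}+G_2^\dagger-I.
\end{equation}

Choose $\lambda_1,\dots,\lambda_{d-1}\in k$ linearly independent over $\F$. Let $M_1$ be the identity matrix with $\lambda_1t,\dots,\lambda_{d-1}t$ added on the superdiagonal of the middle block, and let $M_2=M_1^\vee$. Put
\[
f_i=\varphi_iM_i,\qquad\alpha_i=U_i+\e f_i,\qquad H_i=h_i^{-1}F_{1,i}\,f_i^{(p)},\qquad H=H_1-H_2^\dagger.
\]
The matrix $H$ is supported in the blocks $(1,2)$ and $(2,3)$, so $H^3=0$. With $\exp H=I+H+H^2/2$, define
\[
A_0=PM_1,\qquad A_1=(\exp H)A_0.
\]
Interchanging the two sets of data, including $M_1$ and $M_2$, replaces $A_1$ by $A_1^\vee$. We have $\deg_1(M_i-I)<0$ and
\begin{equation}\label{depth}
\deg_1(\e f_i^{(p)})\le(p-1)\bar b,\qquad\deg_1H_i\le-D,\quad\text{where } D=(p-1)(a-\bar b).
\end{equation}
So $\deg_1A_1\le0$ and $\ini(A_1)=P$.

Up to terms of negative degree, the superdiagonal entries of $A_1$ are the elements $x_jt^a$, $t^b/2$, $\lambda_jt$, $-\lambda t^b/2$ and $-\lambda x_jt^a$. They are reduced and linearly independent over $\F$, so $A_1$ is full.

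\emph{Step 4: we have $\|\alpha_1\|<\mu/p$ and $\|\alpha_2^\dagger\|<\mu/p$.} The matrix $\Theta_1^\vee$ is a solution for $A_1^\vee$, and $\|\alpha_2^\dagger\|=\deg\big(\Theta_1^\vee\alpha_2(\Theta_1^\vee)^{-1}\big)$. So the following argument for $\alpha_1$ also treats $\alpha_2^\dagger$, after the data are interchanged. We drop the subscript from $\alpha_1,U_1,h_1,E_1,f_1$, and write $X\equiv Y$ if $\deg_1(X-Y)<0$.

The matrix $\alpha^{(p)}=U^{(p)}+\e f^{(p)}$ has nonzero rows only in the first block, so $H\alpha^{(p)}=0$. By \eqref{depth}, both $\e f^{(p)}H_2^\dagger$ and $\alpha^{(p)}H^2$ have $\deg_1$ at most $(p-1)(2\bar b-a)<0$. The last identity of \eqref{ident} now gives
\[
\exp(-H)\,\alpha^{(p)}\exp H\equiv\alpha^{(p)}+U^{(p)}H_1=U^{(p)}+E(U+I)\e f^{(p)}.
\]
The first two identities of \eqref{ident} give
\[
U^{(p)}A_0=U^{(p)}G_1M_1=E(U^{(p)}+hU^2+hU\e f)=E(U^{(p)}+h\alpha^2).
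\]
Moreover $A_0X=EX$ whenever the nonzero rows of $X$ lie in the first block. Hence
\begin{equation}\label{square}
A_1^{-1}\alpha^{(p)}A_1\equiv h\alpha^2+U^{(p)}+(U+I)\e f^{(p)}A_0.
\end{equation}
The last term is supported in the rows $\ell$ and $\ell+1$. By \eqref{norm}, \eqref{depth} and \eqref{numbers},
\begin{align*}
\|U^{(p)}\|&\le(1-1/p)(p+1)a+\mu/p<\mu,\\
\|(U+I)\e f^{(p)}A_0\|&\le(1-1/p)(p\bar b+c+a)+\mu/p<\mu.
\end{align*}
Suppose $p\|\alpha\|\ge\mu$. Then \eqref{normp} and \eqref{square} give $p\|\alpha\|\le(p-1)a+2\|\alpha\|$. So $\|\alpha\|\le(p-1)a/(p-2)<\mu/p$ by \eqref{numbers}, a contradiction.

\emph{Step 5: we have $\deg\Omega_1<\mu/p$.} By \eqref{diff},
\[
\omega_1=\alpha_1-\alpha_2^\dagger+M_1^{-1}\partial M_1+A_0^{-1}(\partial H_1-\partial H_2^\dagger)A_0+X,\qquad\deg_1X\le-2D.
\]
By Step 4 and \eqref{norm}, it suffices to show that each term after the first two has $\deg_{1/p}<0$. Note that $D>(1-1/p)c$ by \eqref{numbers}.

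The matrix $M_1^{-1}\partial M_1$ is supported in the middle block, where its entries have degree at most $j-i<w_{i,j}/p$. By \eqref{diff},
\[
A_0^{-1}(\partial H_1)A_0=h_1^{-1}\e f_1^{(p)}A_0.
\]
This is supported in row $\ell+1$, so its $\deg_{1/p}$ is at most $-D+(1-1/p)c<0$. The term with $H_2^\dagger$ is symmetric to it. Finally, $\deg_{1/p}X\le-2D+(1-1/p)\mu<0$, since $\mu\le2c$.

\emph{Step 6: reduction.} Let $A$ and $B$ be as in Lemma \ref{reduce}. By \eqref{P}, the nonzero entries of $P-I$ lie in positions where $w_{i,j}$ is congruent modulo $p$ to one of $1,\dots,\ell+2$. So $\ini(B^{(p)})=I$. Thus $\deg_{1/p}(B-I)<0$ and $\ini(A)=P$. By \eqref{gauge} and \eqref{norm}, we get $\deg\Omega<\mu/p$.

Next we show that $\deg C_p=\mu$. By \eqref{lead}, it suffices to prove that the corner of $\ini(A^{-1}A^{\langle p\rangle})$ is nonzero. This corner is
\[
\sum_l(P^{-1})_{1,l}\,P_{l,n}\binom{w_{l,n}}p.
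\]
By \eqref{P}, the $(1,3)$-blocks of $P$ and $P^{-1}$ vanish, so only the middle indices $l$ contribute. The $(1,2)$-block of $G^{-1}$ is given by $-E^{-1}F_2\varphi$. By \eqref{diff} we have $(\partial+2+U)(E^{-1}F_2)=\e$, whence
\[
E^{-1}F_2=\sum_{j=0}^\ell\frac{(-U)^j\e}{(j+2)!}.
\]
The first entry of this vector is nonzero. It follows that $(P^{-1})_{1,l}P_{l,n}$ equals $\gamma t^\mu$ and $-\gamma t^\mu$ for the first two middle indices, with $\gamma\in k^\times$, and vanishes for the others. By Lucas' theorem, $\binom wp-\binom{w-2p}p\equiv2\pmod p$. So the corner is $2\gamma t^\mu\ne0$.

We now have $\mu=\deg C_p\le\mu_{1,n}\le w_{1,n}=\mu$. Proposition \ref{compare}(ii) gives $r_{1,n}=\mu/p$, and Lemma \ref{trunc} gives $\delta_{1,n}<\mu/p$. The last assertion follows from Theorem \ref{thmA}(iii).
\end{proof}

\begin{example}
For $p=7$ and $n=12$ one can take $a=113$ and $b=23$. The resulting $UT_{12}(\mathbb F_7)$-extension has largest upper break $964/7$, and \eqref{main} predicts a smaller number.
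\end{example}

The second construction works for every prime, and there the prediction is too large.

\begin{theorem}\label{thmD}
Let $p$ be any prime, and suppose that
\[
\kappa:=\frac{p-1}{p(p+1)}\Big\lfloor\frac n2\Big\rfloor>1.
\]
This means $n\ge14$ for $p=2,3$, and $n\ge16$ for $p=5$. For every $\varepsilon>0$ there is a full reduced $A\in UT_n(K)$ such that
\[
r_{1,n}<\delta_{1,n}=\mu_{1,n}/p\qquad\text{and}\qquad\delta_{1,n}/r_{1,n}>\kappa-\varepsilon
\]
for every $q$ satisfying \eqref{q}. Consequently \eqref{main} fails for $(i,j)=(1,n)$ and all $R>q\mu_{1,n}$.
\end{theorem}
\begin{proof}
Let $a=pc-1$, where $c$ is a large integer prime to $p$. Choose $\lambda_1,\dots,\lambda_{n-1}\in k$ linearly independent over $\F$. With $E_{i,j}$ denoting the matrix units, put
\[
X=\sum_{n-i\text{ odd}}\lambda_it^aE_{i,i+1},\qquad Y=\sum_{n-i\text{ even}}\lambda_itE_{i,i+1},\qquad A_1=(I+X)(I+Y).
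\]
Then $X^2=Y^2=0$ and $A_1$ is full. Take $w_{i,i+1}=\deg(A_1)_{i,i+1}$, so that $\mu\ge\lfloor n/2\rfloor a$.

Both $A_1$ and $A_1^{-1}=(I-Y)(I-X)$ have degree at most $a+1$. From $\Theta_1^{(p)}=\Theta_1A_1^{-1}$ and the inverse of this equation, we get $\deg\Theta_1^{\pm1}\le(a+1)/(p-1)$. Moreover, the coefficients of the powers of $z$ in
\[
A_1^{-1}A_1(t(1+z))=(I-Y)\big(I+((1+z)^a-1)X\big)\big(I+(1+z)Y\big)
\]
have degree at most $a+2$. By Proposition \ref{disc},
\begin{equation}\label{small}
\max(r_{1,n},\deg\Omega_1)\le\rho(A_1)\le\frac{p+1}{p-1}(a+1)+1.
\end{equation}
For large $c$, the right-hand side is less than $\mu/p$.

Let $A$ and $B$ be as in Lemma \ref{reduce}. Then $\ini(B^{(p)})=I+XY$. So $\ini(A)$ has the same superdiagonal as $A_1$, and $\mu_{1,n}=\mu$. The entries of $(XY)^{(1/p)}$ lie in $kt^c$, so $\ini((\partial B)^{(p)})=cXY$. Hence the matrix $Z=A_1^{-1}\big((\partial B)B^{-1}\big)^{(p)}A_1$ satisfies
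\begin{align*}
\ini(Z)&=c\,(I-Y)\,XY(I+XY)^{-1}(I+XY+X)\\
&=c\,(I-Y)\Big(XY+\sum_{j\ge1}(-1)^{j-1}(XY)^jX\Big).
\end{align*}
The only word of length $n-1$ occurring here is the alternating word that ends in $X$, and its corner is nonzero. So $\deg z_{1,n}=\mu$. By \eqref{frob} and \eqref{lead}, the corner of $\Theta_1(\partial B)B^{-1}\Theta_1^{-1}$ has degree $\mu/p$.

Now \eqref{gauge} and \eqref{small} give $\deg\Omega_{1,n}=\mu/p$, and Lemma \ref{trunc} gives $\delta_{1,n}=\mu/p$. The bound on the ratio follows from \eqref{small} for large $c$. The last assertion follows from Theorem \ref{thmA}(iii).
\end{proof}

\begin{remark}
Theorems \ref{thmC} and \ref{thmD} show that the hypothesis of Theorem \ref{thmA}(ii) cannot be weakened to $r_{i,j}\ge\mu_{i,j}/p$, nor to $\delta_{i,j}\ge\mu_{i,j}/p$.
\end{remark}

\end{document}
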